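\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[inner=3.2cm,outer=3.2cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\tp}{\tilde{\varphi}}
\newcommand{\tet}{\tilde{\theta}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\tg}{\tilde{g}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iot}{\int_0^t\!\!\int_\Omega}
\newcommand{\ov}[1]{\overline{#1}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\essinf}{ess\,inf}

\title{Short proofs of existence and weak-strong uniqueness\\
for Fr\'emond's phase-field model}
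\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give simpler proofs of the two main theorems of Lasarzik, Rocca and
Schimperna on Fr\'emond's phase-field model with the Fourier law: global
existence of weak solutions and weak-strong uniqueness. For uniqueness, one
bounded test function in the phase equation controls all the terms generated
by the nonconvex potential. The argument needs no $\lambda$-convexity, no growth
condition, no interpolation inequality and no minimum principle for the weak
solution. For existence, we damp the heat source at high temperature, which
gives bounded approximate solutions on the whole time interval in one step.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a smooth bounded domain with outer
normal $\nu$, let $T,\kappa>0$, and put $Q=\Omega\times(0,T)$. We study the
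problem
\begin{subequations}\label{sys}
\begin{align}
 \theta_t+\theta\fhi_t-\kappa\Delta\theta&=|\fhi_t|^2 &&\text{in }Q,\label{heat}\\
 \fhi_t-\Delta\fhi+F'(\fhi)&=\theta &&\text{in }Q,\label{phase}\\
 \partial_\nu\theta=\partial_\nu\fhi&=0 &&\text{on }\partial\Omega\times(0,T),\label{bc}\\
 \theta(0)=\theta_0,\quad\fhi(0)&=\fhi_0 &&\text{in }\Omega.
\end{align}
\end{subequations}
It comes from \textsc{Fr\'emond}'s theory of phase change \cite{fremond}. The
unknowns are the absolute temperature $\theta$ and an order parameter $\fhi$,
and the model potential is $F(y)=(y^2-1)^2$. Smooth solutions obey the two laws
of thermodynamics. They conserve the energy
\[
 E(\theta,\fhi)=\io\theta+J(\fhi),\qquad
 J(\fhi)=\io\Big(\frac12|\nabla\fhi|^2+F(\fhi)\Big),
\]
and they produce the entropy $\log\theta+\fhi$ at the rate
$\kappa|\nabla\log\theta|^2+|\fhi_t|^2/\theta$. In the weak formulation these
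two laws, relaxed to inequalities, take the place of \eqref{heat}.

Global solutions were found by \textsc{Luterotti} and \textsc{Stefanelli}
\cite{ls} in one dimension. \textsc{Feireisl}, \textsc{Petzeltov\'a} and
\textsc{Rocca} \cite{fpr} treated higher dimensions when the conductivity grows
like a power of $\theta$. For \eqref{sys} itself, \textsc{Lasarzik},
\textsc{Rocca} and \textsc{Schimperna} \cite{lrs} proved that weak solutions
exist globally, and that they agree with a strong solution having the same
data. These are the two theorems we reprove.

Their uniqueness proof uses the relative energy method of \textsc{Dafermos}
\cite{dafermos}, in the form developed for heat-conducting fluids by
\textsc{Feireisl} and \textsc{Novotn\'y} \cite{fn}. Since $F$ is not convex,
they add the squared $L^1$-distance of the order parameters to the relative
energy and recover coercivity from $\lambda$-convexity and the
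\textsc{Gagliardo--Nirenberg} inequality. The added term is estimated with
\textsc{Kato}'s inequality and a positive lower bound on the temperature of the
weak solution. A further argument, based on a growth condition, handles the
\textsc{Taylor} remainder of $F'$. A similar scheme with a negative norm is
used in \cite{lasarzik} for a \textsc{Navier--Stokes--Cahn--Hilliard} system.
More recent weak-strong uniqueness results concern a chemotaxis model
\cite{lrs2} and bounded weak solutions of a non-isothermal system with two
order parameters \cite{bf}.

Our proofs rest on two truncations.
\begin{itemize}
\item[-] For uniqueness, we test the difference of the phase equations with the
difference of the order parameters \emph{cut off at $\pm1$}. This single test
bounds both the negative part of the relative energy and the $L^1(Q)$-norm of
the \textsc{Taylor} remainder of $F'$, because the remainder appears with a
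good sign. Three pointwise inequalities then replace all the auxiliary
estimates listed above.
\item[-] For existence, we switch off the \emph{positive part} of the heat
source as $\theta$ rises from $n$ to $2n$. This respects the energy inequality
and changes the entropy balance by $O(1/n)$. As the solutions are bounded,
linear theory and \textsc{Schauder}'s theorem give them on all of $[0,T]$. The
regularization by $\varepsilon\theta^p$ in \cite{lrs} requires nonlinear
$L^p$-estimates, a local construction and a continuation argument.
\end{itemize}

Several ingredients are not ours, although we prove them here. The notion of
solution and the relative energy inequality of Proposition~\ref{prop:rel} come
from \cite{lrs}; we shorten the derivation by working with the quotient of the
temperatures. The idea of bounding $\theta\log\theta$ by testing the entropy
balance with the order parameter is also from \cite{lrs}. We apply it to
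$\log(1+\theta)$, which avoids all case distinctions, and we do without the
subsequent \textsc{Orlicz} estimate for $\fhi_t$. Bounded monotone test
functions are a classical tool for equations with $L^1$ data \cite{bs,bg}.
Finally, a version of \eqref{pw1} is in \cite[Lemma~3.1]{lrs2}, where it is
quoted from earlier work on a predator-prey system.

Section~\ref{sec:main} contains the statements. Existence is proved in
Section~\ref{sec:ex} and weak-strong uniqueness in Section~\ref{sec:ws}. These
two sections are independent of each other.

\section{Assumptions and main results}\label{sec:main}

The conditions imposed on $F$ in \cite{lrs} are the following. We list (B) for
comparison only and never use it.

\begin{hypothesis}\label{hypo}
(A)~~$F\in C^2(\R)$ and $F''$ is locally Lipschitz continuous.

\smallskip\noindent
(B)~~$F''\ge-\lambda$ for some $\lambda>0$.

\smallskip\noindent
(C)~~$\liminf_{|y|\to\infty}F'(y)\sign y>0$.

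\smallskip\noindent
(D)~~$|F'(y)|\log(e+|F'(y)|)\le c\,(1+|F(y)|)$ for some $c>0$ and all $y\in\R$.
\end{hypothesis}

Note that (C) gives $F(y)\ge c_0|y|-c$ with $c_0>0$, so $F$ is bounded below.
We omit the measures in integrals, and in an expression $X|_0^t$ the value at
$0$ is computed from the initial data. The next definition is
\cite[Def.~2.2]{lrs}.

\begin{definition}\label{def:weak}
A \emph{weak solution} of \eqref{sys} is a pair $(\theta,\fhi)$, with $\theta>0$
a.e.\ in $Q$, that has the regularity
\begin{subequations}\label{reg}
\begin{gather}
 \theta,\ \log\theta,\ F(\fhi)\in L^\infty(0,T;L^1(\Omega)),\qquad
 \theta\log\theta\in L^1(Q),\label{reg1}\\
 \log\theta\in L^2(0,T;H^1(\Omega)),\qquad
 \partial_t\log\theta\in\mathcal M(\ov Q)+L^2(0,T;H^1(\Omega)^*),\label{reg2}\\
 \fhi\in L^\infty(0,T;H^1(\Omega))\cap W^{1,1}(0,T;L^1(\Omega)),\quad
 \Delta\fhi\in L^1(Q),\quad \frac{\fhi_t}{\sqrt\theta}\in L^2(Q),\label{reg3}
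\end{gather}
\end{subequations}
and the following properties. Equation \eqref{phase} holds a.e.\ in $Q$, with
$\fhi(0)=\fhi_0$ and $\partial_\nu\fhi=0$ in the sense of traces. For a.e.\
$t\in(0,T)$,
\begin{equation}\label{energy}
 E(\theta(t),\fhi(t))\le E(\theta_0,\fhi_0)
\end{equation}
and
\begin{multline}\label{entropy}
 \io\vartheta(\log\theta+\fhi)\Big|_0^t\ge
 \iot\vartheta\Big(\kappa|\nabla\log\theta|^2+\frac{|\fhi_t|^2}{\theta}\Big)\\
 +\iot\big(\vartheta_t(\log\theta+\fhi)-\kappa\nabla\log\theta\cdot\nabla\vartheta\big)
\end{multline}
for all nonnegative
$\vartheta\in C(\ov Q)\cap H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^1(\Omega))$.
\end{definition}

\begin{remark}
As usual, the vanishing of the normal trace is expressed by \textsc{Green}'s
formula: for a.e.\ $t$,
\begin{equation}\label{green}
 -\io\zeta\,\Delta\fhi=\io\nabla\zeta\cdot\nabla\fhi
\end{equation}
for all $\zeta\in C^1(\ov\Omega)$. The formula extends to
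$\zeta\in H^1(\Omega)\cap L^\infty(\Omega)$, since such a function is the limit,
in $H^1(\Omega)$ and a.e., of uniformly bounded smooth functions.
\end{remark}

The first theorem contains \cite[Thm.~2.3]{lrs}, which assumes in addition (B)
and $\fhi_0\log\theta_0\in L^1(\Omega)$.

\begin{theorem}\label{thm:ex}
Let $F\in C^1(\R)$ satisfy (C) and (D). Suppose that $\theta_0>0$ and
$\fhi_0\ge-K$ a.e.\ for some constant $K$, and that
\[
 \theta_0,\ \log\theta_0,\ F(\fhi_0)\in L^1(\Omega),\qquad\fhi_0\in H^1(\Omega).
\]
Then \eqref{sys} has a weak solution. If $\essinf_\Omega\theta_0>0$, this
solution satisfies $\essinf_Q\theta>0$ and
\begin{equation}\label{extra}
 \log\theta\in BV(0,T;W^{1,p}(\Omega)^*)\cap L^\infty(0,T;L^q(\Omega))
 \qquad(p>3,\ 1<q<\infty),
\end{equation}
and a representative of $\log\theta$ satisfies \eqref{entropy} for every
$t\in[0,T]$.
\end{theorem}

Let $H^2_\nu(\Omega)=\{z\in H^2(\Omega):\partial_\nu z=0\}$.

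\begin{definition}\label{def:strong}
A \emph{strong solution} is a pair $(\tet,\tp)$ that solves \eqref{sys} almost
everywhere and satisfies
\begin{gather*}
 \tet\in C(\ov Q)\cap H^1(0,T;L^2(\Omega))\cap L^2(0,T;H^2_\nu(\Omega)),\qquad
 \min\nolimits_{\ov Q}\tet>0,\\
 \tp\in H^1(0,T;H^2_\nu(\Omega)),\qquad\tp,\ \tp_t\in L^\infty(Q).
\end{gather*}
\end{definition}

\begin{theorem}\label{thm:ws}
Let $F$ satisfy (A) and (C). If a weak solution $(\theta,\fhi)$ and a strong
solution $(\tet,\tp)$ have the same initial data, then $\theta=\tet$ and
$\fhi=\tp$ a.e.\ in $Q$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:ws} contains \cite[Thm.~2.7]{lrs}. The strong solution in that
theorem is assumed to have the \textsc{Sobolev} regularity above, to have a
temperature bounded away from zero, and to solve \eqref{heat}--\eqref{phase}
with all terms continuous up to $\partial\Omega$ and $t=0$. It therefore meets
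Definition~\ref{def:strong} on $[0,T']$ for every $T'<T$. Since we drop (B) and
(D), potentials such as $y^4+\sin(y^3)$ and $e^{y^2}$ are now covered. The local
existence of strong solutions, also shown in \cite{lrs}, is neither used nor
reproved here.
\end{remark}

\section{Existence of weak solutions}\label{sec:ex}

We use two standard results. Write
$W_p=W^{1,p}(0,T;L^p(\Omega))\cap L^p(0,T;W^{2,p}(\Omega))$.
\begin{itemize}
\item[(L)] Let $k>0$, $3<p<\infty$, $f\in L^p(Q)$ and $z_0\in W^{2,p}(\Omega)$
with $\partial_\nu z_0=0$. The problem $z_t-k\Delta z=f$, $\partial_\nu z=0$,
$z(0)=z_0$ has a unique solution in $W_p$, and
$\|z\|_{W_p}\le c(\|f\|_{L^p(Q)}+\|z_0\|_{W^{2,p}(\Omega)})$. Moreover, $W_p$
embeds compactly in $C(\ov Q)$. See \cite[Ch.~IV, \S9, and Lemma~II.3.3]{lsu}
and \cite{dhp}.
\item[(S)] Let $Y=W^{1,p}(\Omega)^*$ with $p>3$. A sequence that is bounded in
$L^2(0,T;H^1(\Omega))$, with time derivatives bounded in $L^1(0,T;Y)$, is
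relatively compact in $L^2(Q)$. See \cite[Cor.~4]{simon}.
\end{itemize}

\subsection{Regularized system}

By (C) we may enlarge $K\ge1$ so that $F'(y)\sign y\ge0$ for $|y|\ge K$. For an
integer $n\ge K$ we consider
\begin{subequations}\label{app}
\begin{gather}
 \theta_t-\kappa\Delta\theta=g-\xi,\qquad\text{where}\quad
 g=\fhi_t(\fhi_t-\theta),\quad\xi=(\theta/n-1)_+\,g_+,\label{app1}\\
 \fhi_t-\Delta\fhi+F'(\fhi)=\theta,\label{app2}
\end{gather}
\end{subequations}
with the boundary conditions \eqref{bc}. As initial data we take smooth
functions with zero normal derivative such that $1/n\le\theta_0^n\le n$,
$-K\le\fhi_0^n\le n$, and
\begin{equation}\label{data}
 \big(\theta_0^n,\log\theta_0^n,F(\fhi_0^n)\big)\to
 \big(\theta_0,\log\theta_0,F(\fhi_0)\big)\ \text{ in }L^1(\Omega)^3,\qquad
 \fhi_0^n\to\fhi_0\ \text{ in }H^1(\Omega).
\end{equation}
To obtain them, truncate $\theta_0$ and $\fhi_0$ to the stated ranges. The
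truncations satisfy \eqref{data} by dominated convergence, as $F$ is
nondecreasing on $[K,\infty)$. Then apply the \textsc{Neumann} heat semigroup,
which preserves upper and lower bounds, for a sufficiently short time.

\subsection{Existence of solutions to the regularized system}

\begin{proposition}\label{prop:app}
Problem \eqref{app} has a solution $(\theta,\fhi)\in W_4\times W_8$ with
\begin{equation}\label{bounds}
 h(t):=\Big(\frac1{\min\theta_0^n}+\frac t4\Big)^{-1}\le\theta\le2n,\qquad
 -K\le\fhi\le n+2nt .
\end{equation}
\end{proposition}

\begin{proof}
Let $P$ be the nearest-point projection of $\R^2$ onto the rectangle
$I=[0,2n]\times[-K,n+2nT]$. Given $(\bar\theta,\bar\fhi)\in C(\ov Q;I)$, use
(L) to solve, with the above initial and boundary data, first
$\fhi_t-\Delta\fhi=\bar\theta-F'(\bar\fhi)$ in $W_8$, and then
\[
 \theta_t-\kappa\Delta\theta=f:=\bar g-(\bar\theta/n-1)_+\,\bar g_+,
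 \qquad\bar g=\fhi_t(\fhi_t-\bar\theta),
\]
in $W_4$. By (L), the map $(\bar\theta,\bar\fhi)\mapsto(\theta,\fhi)$ is
continuous into $W_4\times W_8$ and has bounded range. Hence
$(\bar\theta,\bar\fhi)\mapsto P(\theta,\fhi)$ maps the closed convex set
$C(\ov Q;I)$ continuously into a compact subset of itself.
\textsc{Schauder}'s theorem gives a fixed point
$(\bar\theta,\bar\fhi)=P(\theta,\fhi)$.

It remains to prove \eqref{bounds}, for then
$(\bar\theta,\bar\fhi)=(\theta,\fhi)$. Suppose that $z\in W_2$ satisfies
$\partial_\nu z=0$, $z(0)\le0$, and $z_t-k\Delta z\le0$ a.e.\ on $\{z>0\}$.
Testing with $z_+$ shows that $z\le0$. We apply this four times, noting that
$f\ge\min\{\bar g,0\}\ge-\bar\theta^2/4$.
\begin{itemize}
\item[-] Take $z=h-\theta$. Where $z>0$, we have $0\le\bar\theta\le h$, so
$f\ge-h^2/4=h'$.
\item[-] Take $z=\theta-2n$. Where $z>0$, we have $\bar\theta=2n$, so
$f=\bar g-\bar g_+\le0$.
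\item[-] Take $z=-K-\fhi$. Where $z>0$, we have $\bar\fhi=-K$, so
$\bar\theta-F'(\bar\fhi)\ge0$.
\item[-] Take $z=\fhi-n-2nt$. Where $z>0$, we have $\bar\fhi\ge K$, so
$\bar\theta-F'(\bar\fhi)\le2n$.\qedhere
\end{itemize}
\end{proof}

\subsection{A priori estimates}

In this subsection $(\theta,\fhi)$ is the solution just constructed, and $c$
is independent of $n$.

\smallskip\noindent\textbf{Energy.}
Testing \eqref{app1} with $1$ and \eqref{app2} with $\fhi_t$ gives
\begin{equation}\label{appen}
 E(\theta(t),\fhi(t))+\iot\xi=E(\theta_0^n,\fhi_0^n).
\end{equation}
Since $\xi\ge0$ and $F(y)\ge c_0|y|-c$, it follows that
\begin{equation}\label{est1}
 \sup_{t\in[0,T]}\big(\|\theta\|_{L^1(\Omega)}+\|F(\fhi)\|_{L^1(\Omega)}
 +\|\fhi\|_{H^1(\Omega)}\big)+\|\xi\|_{L^1(Q)}\le c.
\end{equation}

\smallskip\noindent\textbf{Entropy.}
Dividing \eqref{app1} by $\theta$ gives
\begin{equation}\label{appent}
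 (\log\theta+\fhi)_t-\kappa\Delta\log\theta
 =\kappa|\nabla\log\theta|^2+\frac{|\fhi_t|^2}\theta-\frac\xi\theta .
\end{equation}
Here $0\le\xi/\theta\le\xi/n$, because $\xi$ vanishes where $\theta\le n$. We
integrate over $\Omega\times(0,t)$ and use \eqref{data}, \eqref{est1},
$|\log\theta|\le2\theta-\log\theta$ and \textsc{Poincar\'e}'s inequality to get
\begin{equation}\label{est2}
 \|\log\theta\|_{L^\infty(0,T;L^1(\Omega))}+\|\log\theta\|_{L^2(0,T;H^1(\Omega))}
 +\|\fhi_t/\sqrt\theta\|_{L^2(Q)}\le c.
\end{equation}

\smallskip\noindent\textbf{Uniform integrability.}
Put $\ell=\log(1+\theta)\ge0$ and $\psi=\fhi+K$. By \eqref{bounds} we have
$0\le\psi\le2n(1+T)$. Dividing \eqref{app1} by $1+\theta$ gives
\[
 (\ell+\psi)_t-\kappa\Delta\ell
 =\kappa|\nabla\ell|^2+\frac{|\fhi_t|^2+\fhi_t-\xi}{1+\theta}
 \ge-\frac14-\frac\xi n .
\]
We test this inequality with $\psi$, test \eqref{app2} with $\ell$, and add:
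\[
 \int_Q\theta\ell\le\io\Big(\psi\ell+\frac{\psi^2}2\Big)\Big|_0^T
 +\int_Q\Big((1+\kappa)\nabla\psi\cdot\nabla\ell+F'(\fhi)\ell
 +\frac\psi4+\frac\psi n\,\xi\Big).
\]
The right-hand side is bounded by \eqref{est1}, \eqref{est2} and (D), because
$\psi/n\le c$, $\ell^2\le\theta$, $|\nabla\ell|\le|\nabla\log\theta|$ and, by
\textsc{Young}'s inequality,
\[
 |F'(\fhi)|\,\ell\le|F'(\fhi)|\log(e+|F'(\fhi)|)+e^\ell,\qquad e^\ell=1+\theta .
\]
Therefore
\begin{equation}\label{est3}
 \int_Q\Big(\theta\log(1+\theta)+|F'(\fhi)|\log(e+|F'(\fhi)|)\Big)\le c.
\end{equation}

\subsection{Convergence of the approximate solutions}

We now write $(\theta_n,\fhi_n)$ for the approximate solutions, put
$v_n=\partial_t\fhi_n/\sqrt{\theta_n}$, and pass to subsequences freely. By
\eqref{est1} and \eqref{est2}, $\partial_t\fhi_n=\sqrt{\theta_n}\,v_n$ is
bounded in $L^1(Q)$. Hence \eqref{appent} reads
\begin{equation}\label{dtlog}
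 \partial_t\log\theta_n=f_n+\kappa\Delta\log\theta_n,
\end{equation}
with $f_n$ bounded in $L^1(Q)$ and $\Delta\log\theta_n$ bounded in
$L^2(0,T;H^1(\Omega)^*)$. Both spaces embed in $L^1(0,T;Y)$. By (S), $\fhi_n$
and $\log\theta_n$ converge in $L^2(Q)$, a.e.\ in $Q$, and in $L^2(\Omega)$ for
a.e.\ $t$. We call the limits $\fhi$ and $\log\theta$, which defines
$\theta>0$. We may also assume that
\[
 \nabla\fhi_n\rightharpoonup\nabla\fhi,\qquad
 \nabla\log\theta_n\rightharpoonup\nabla\log\theta,\qquad
 v_n\rightharpoonup v\qquad\text{in }L^2(Q).
\]
By \eqref{est3} and \textsc{Vitali}'s theorem, $\theta_n\to\theta$ and
$F'(\fhi_n)\to F'(\fhi)$ in $L^1(Q)$. In particular
$\sqrt{\theta_n}\to\sqrt\theta$ in $L^2(Q)$, and so
\[
 \partial_t\fhi_n=\sqrt{\theta_n}\,v_n\rightharpoonup\sqrt\theta\,v
 \qquad\text{in }L^1(Q).
\]
Letting $n\to\infty$ in $\fhi_n(t)=\fhi_0^n+\int_0^t\partial_t\fhi_n$, we find
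$\fhi_t=\sqrt\theta\,v$ and $\fhi(0)=\fhi_0$. By \eqref{app2}, $\Delta\fhi_n$
converges weakly in $L^1(Q)$ as well. Thus \eqref{phase}, \eqref{green} and
\eqref{reg3} hold in the limit. \textsc{Fatou}'s lemma gives \eqref{reg1}, and
taking weak-$*$ limits in \eqref{dtlog} gives \eqref{reg2}.

Fix a time $t$ at which $\fhi_n(t)$ and $\log\theta_n(t)$ converge in
$L^2(\Omega)$ and a.e. Then $\fhi_n(t)\rightharpoonup\fhi(t)$ in $H^1(\Omega)$,
and \eqref{energy} follows from \eqref{appen}, \eqref{data} and
\textsc{Fatou}'s lemma. Testing \eqref{appent} with $\vartheta\ge0$ shows that
$(\theta_n,\fhi_n)$ satisfies \eqref{entropy} up to an error of at most
$c\|\vartheta\|_{C(\ov Q)}/n$. The integral of
$\vartheta(\kappa|\nabla\log\theta_n|^2+v_n^2)$ is weakly lower semicontinuous
and all other terms converge. So \eqref{entropy} holds, and $(\theta,\fhi)$ is
a weak solution.

Finally, let $m=\essinf_\Omega\theta_0>0$. Then $\theta_0^n\ge m$ for $n\ge m$,
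and \eqref{bounds} gives $\theta\ge(1/m+T/4)^{-1}$. Consequently
$|\log\theta|^q\le c_q\theta$. Together with the bound on
$\partial_t\log\theta_n$ in $L^1(0,T;Y)$, this proves \eqref{extra}. Choose the
representative of $\log\theta$ that equals $\log\theta_0$ at $t=0$ and is left
continuous in $Y$ on $(0,T]$. It is bounded in $L^2(\Omega)$, hence weakly left
continuous in that space. Both sides of \eqref{entropy} are then left
continuous in $t$, so the inequality holds for every $t\in[0,T]$.
Theorem~\ref{thm:ex} is proved.\qed

\section{Weak-strong uniqueness}\label{sec:ws}

Assume (A) and (C). Let $(\theta,\fhi)$ be any weak solution and $(\tet,\tp)$ a
strong solution. From now on $c$ depends only on $F$, $T$ and the strong
solution. Put $u=\fhi-\tp$, $r=\theta/\tet$ and
\begin{gather*}
 \Lambda=\tet\,(r-1-\log r)\ge0,\\
 B=F(\fhi)-F(\tp)-F'(\tp)u,\qquad R=F'(\fhi)-F'(\tp)-F''(\tp)u .
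\end{gather*}
The difference of the two phase equations is
\begin{equation}\label{diff}
 u_t-\Delta u+F''(\tp)u+R=\theta-\tet .
\end{equation}
In particular $R\in L^1(Q)$, since all other terms belong to that space.

\subsection{Relative energy inequality}

We introduce the bounded functions
\[
 \tmu=-\Delta\tp+F'(\tp)=\tet-\tp_t,\qquad
 \tg=\tet_t-\kappa\Delta\tet=\tp_t(\tp_t-\tet),
\]
and the relative energy
\begin{equation}\label{relen}
\begin{split}
 \mathcal E&:=\io\Big(\Lambda+\frac12|\nabla u|^2+B\Big)\\
 &\phantom{:}=E(\theta,\fhi)-\io\tet(1+\log r)-\Big(J(\tp)+\io\tmu u\Big).
\end{split}
\end{equation}

\begin{proposition}\label{prop:rel}
For a.e.\ $t\in(0,T)$,
\begin{equation}\label{rel}
 \mathcal E\Big|_0^t\le\iot\Big(\frac{\tg}{\tet}\,\Lambda+\tp_tR\Big).
\end{equation}
\end{proposition}

\begin{proof}
We shall use the product rule
\begin{equation}\label{product}
 \io az\Big|_0^t=\iot(a_tz+az_t),\qquad a\in\{\tet,\tmu\},\quad z\in\{\fhi,u\}.
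\end{equation}
It follows by mollifying $z$ in time. Indeed,
$a\in H^1(0,T;L^2(\Omega))\cap L^\infty(Q)$, while $z$ lies in
$W^{1,1}(0,T;L^1(\Omega))\cap L^\infty(0,T;H^1(\Omega))$ and hence in
$C([0,T];L^2(\Omega))$.

We treat the three terms in the second line of \eqref{relen} in turn. The
first satisfies $E|_0^t\le0$ by \eqref{energy}. For the second, take
$\vartheta=\tet$ in \eqref{entropy} and subtract \eqref{product} for
$\tet\fhi$:
\[
 \io\tet\log\theta\Big|_0^t\ge\iot\Big(\tet_t\log\theta
 +\kappa\tet\,\nabla\log\theta\cdot\nabla\log r
 +\frac{|\fhi_t|^2}r-\tet\fhi_t\Big).
\]
Next subtract the identity $\io\tet(\log\tet-1)|_0^t=\iot\tet_t\log\tet$. Since
$\tet_t=\tg+\kappa\Delta\tet$ and $\log r\in L^2(0,T;H^1(\Omega))$, we have
\[
 \io\tet_t\log r=\io\big(\tg\log r-\kappa\tet\,\nabla\log\tet\cdot\nabla\log r\big).
\]
The gradient terms combine to $\kappa\tet|\nabla\log r|^2\ge0$, and therefore
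\begin{equation}\label{second}
 \io\tet(1+\log r)\Big|_0^t\ge
 \iot\Big(\tg\log r+\frac{|\fhi_t|^2}r-\tet\fhi_t\Big).
\end{equation}

For the third term we use $\frac{d}{dt}J(\tp)=\io\tmu\tp_t$ and \eqref{product}
for $\tmu u$. Here $\tmu_t=-\Delta\tp_t+F''(\tp)\tp_t$, and
$\tp_t\in H^2_\nu(\Omega)\cap L^\infty(\Omega)$ at almost every time. We may
thus move the Laplacian onto $u$ by \eqref{green}, and then insert
\eqref{diff}:
\begin{equation}\label{third}
\begin{split}
 \Big(J(\tp)+\io\tmu u\Big)\Big|_0^t
 &=\iot\Big(\tmu\fhi_t+\tp_t\big(-\Delta u+F''(\tp)u\big)\Big)\\
 &=\iot\big(\tet\fhi_t-2\tp_t\fhi_t+\theta\tp_t+\tg-\tp_tR\big).
\end{split}
\end{equation}
Add \eqref{second} and \eqref{third}. The terms $\tet\fhi_t$ cancel, and
\[
 \frac{|\fhi_t|^2}r-2\tp_t\fhi_t+\theta\tp_t
 =\frac{|\fhi_t-r\tp_t|^2}r-r\tg\ge-r\tg .
\]
The resulting integrand is thus at least $-\tg(r-1-\log r)-\tp_tR$, which
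proves \eqref{rel}.
\end{proof}

\subsection{Estimates for the nonconvex part}

To close \eqref{rel} we must bound $B$ from below and $|R|$ from above. Define
\[
 \beta(y)=\max\{-1,\min\{y,1\}\},\qquad
 \rho(y)=\int_0^y\beta=
 \begin{cases}y^2/2,&|y|\le1,\\ |y|-1/2,&|y|>1,\end{cases}
\]
and note that $\beta(y)^2\le y\beta(y)\le2\rho(y)$.

\begin{proposition}\label{prop:pw}
Almost everywhere in $Q$,
\begin{subequations}
\begin{align}
 (\theta-\tet)\beta(u)&\le c\,(\Lambda+\rho(u)),\label{pw1}\\
 B&\ge-c\,\rho(u),\label{pw2}\\
 R\beta(u)&\ge|R|-c\,\rho(u).\label{pw3}
\end{align}
\end{subequations}
\end{proposition}

\begin{proof}
Let $\delta=\theta^{1/2}-\tet^{1/2}$. From $\log r\le2(\sqrt r-1)$ we get
$\delta^2\le\Lambda$. As $|\beta|\le1$,
\[
 (\theta-\tet)\beta(u)=\big(\delta^2+2\tet^{1/2}\delta\big)\beta(u)
 \le2\delta^2+\tet\beta(u)^2\le2\Lambda+2\tet\rho(u).
\]
This is \eqref{pw1}.

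Where $|u|\le1$, both $\fhi$ and $\tp$ lie in a fixed bounded interval. By (A)
and \textsc{Taylor}'s formula, $|B|+|R|\le cu^2=2c\rho(u)$, which gives
\eqref{pw2} and \eqref{pw3}.

Where $|u|>1$, we have $1<|u|\le2\rho(u)$ and $\beta(u)=\sign u$. Then
\eqref{pw2} holds because $F$ is bounded below. Let $L=\|\tp\|_{L^\infty(Q)}$.
By (C), $F'$ is bounded below on $[-L,\infty)$ and above on $(-\infty,L]$.
Hence $F'(\fhi)\sign u\ge-c$, and so $R\sign u\ge-c\rho(u)$. It follows that
$|R|-R\sign u=2\max\{-R\sign u,0\}\le2c\rho(u)$, which is \eqref{pw3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Let $D=\io(\Lambda+\rho(u))$. This function is nonnegative and belongs to
$L^\infty(0,T)$ by \eqref{reg}. Test \eqref{diff} with the bounded function
$\beta(u)$. We have $u_t\beta(u)=\partial_t\rho(u)$ and $u(0)=0$, and
\eqref{green} gives
$-\io\beta(u)\Delta u=\int_{\{|u|<1\}}|\nabla u|^2\ge0$. Using \eqref{pw1},
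\eqref{pw3} and $|F''(\tp)u\beta(u)|\le c\rho(u)$, we obtain
\begin{equation}\label{key}
 \io\rho(u(t))+\iot|R|\le c\int_0^tD .
\end{equation}
On the other hand $\mathcal E(0)=0$, so \eqref{pw2} and \eqref{rel} yield
\[
 D(t)\le\mathcal E(t)+c\io\rho(u(t))
 \le c\iot\big(\Lambda+|R|\big)+c\io\rho(u(t))
\]
for a.e.\ $t$. By \eqref{key}, $D(t)\le c\int_0^tD$, and \textsc{Gronwall}'s
lemma gives $D=0$ a.e. Hence $r=1$ and $u=0$ a.e.\ in $Q$.
\end{proof}

\begin{remark}
The same argument gives stability. If the data differ, keep the initial terms
in \eqref{rel} and \eqref{key}, and note that $|B|\le B+c\rho(u)$ by
\eqref{pw2}. Then $\io(\Lambda+|\nabla u|^2+|B|+\rho(u))$ is bounded, for a.e.\
$t$, by $c$ times its initial value.
\end{remark}

\end{document}
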